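\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[Acylindrical hyperbolicity of Artin groups]
{A short proof of acylindrical hyperbolicity for Artin groups
that are not free of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Artin group, Acylindrical hyperbolicity, Coxeter group,
Weakly malnormal subgroup, Numbers game}
\subjclass[2020]{20F36, 20F55, 20F65}

\begin{abstract}
Kato and Oguni proved that irreducible Artin groups that are not free of
infinity are acylindrically hyperbolic, by constructing WPD contracting
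elements on CAT(0) cube complexes. Their theorem also follows from the recent
solution of the parabolic intersection conjecture. In this paper, we give a
short proof that uses only four textbook facts on Coxeter groups and the
criterion of Minasyan and Osin for amalgamated products. We find two conjugate
edge groups that intersect trivially in the Coxeter group, and we lift this
property to the Artin group. As an application, these Artin groups have trivial
centers and are directly indecomposable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $V$, in which every edge
$\{u,v\}$ carries an integer label $\mu(u,v)\ge2$. For distinct non-adjacent
vertices we put $\mu(u,v)=\infty$. The \textit{Artin group} of $\Gamma$ is
\begin{equation}\label{presentation}
A_\Gamma=\langle V\mid
\underbrace{uvu\cdots}_{\mu(u,v)}=\underbrace{vuv\cdots}_{\mu(u,v)}
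\quad(\mu(u,v)<\infty)\rangle .
\end{equation}
The \textit{Coxeter group} $W_\Gamma$ is its quotient by the relations $v^2=1$
$(v\in V)$, and $\bar g\in W_\Gamma$ denotes the image of $g\in A_\Gamma$.
For $X\subset V$, we write $A_X$ and $W_X$ for the subgroups of $A_\Gamma$ and
$W_\Gamma$ generated by $X$. Their conjugates are called \textit{parabolic}.
The \textit{Coxeter graph} has vertex set $V$, and joins $u$ to $v$ when
$3\le\mu(u,v)\le\infty$. One calls $A_\Gamma$ \textit{irreducible} if the
Coxeter graph is connected, \textit{of infinite type} if $W_\Gamma$ is infinite,
and \textit{free of infinity} if $\Gamma$ is a clique.

The background of this paper is the following problem
(see \cite[Conjecture B]{Haettel}).

\begin{problem}\label{problem}
Decide whether acylindrical hyperbolicity holds for all irreducible Artin groups
of infinite type.
\end{problem}

\noindent
The classes for which it has been answered positively include:
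\begin{itemize}
\item two-dimensional Artin groups \cite{Vaskou} and Euclidean Artin groups
\cite{Calvez};
\item Artin groups whose graphs are not joins \cite{CMW}, or more generally not
cones \cite{KO1};
\item even Artin groups of type FC \cite{CMM}.
\end{itemize}
Kato and Oguni \cite[Theorem 1.2]{KO} settled the problem for all graphs other
than cliques. Our purpose is to give a simple proof of their theorem.

\begin{theorem}\label{main}
If $A_\Gamma$ is irreducible and $\Gamma$ is not a clique, then $A_\Gamma$ is
acylindrically hyperbolic.
\end{theorem}

The proof also gives the conclusions of \cite[Corollaries 1.4 and 1.5]{KO}
without the additional hypotheses made there on the maximal clique factor.

\begin{corollary}\label{center}
If $A_\Gamma$ is irreducible and $\Gamma$ is not a clique, then the center and
all finite normal subgroups of $A_\Gamma$ are trivial, and $A_\Gamma$ is not a
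direct product of two nontrivial groups.
\end{corollary}

We know of two earlier proofs of Theorem~\ref{main}. The one in \cite{KO}
introduces the reduced clique-cube complex, builds an element in three parts from
the join decomposition of $\Gamma$, and follows the hyperplanes along its axis.
It also relies on a result of Godelle \cite{Godelle} on parabolic subgroups.
The other starts from the work of Charney, Martin and Morris-Wright \cite{CMM}.
If $\mu(s,t)=\infty$, then $A_\Gamma$ splits over $A_X$ with
$X=V\setminus\{s,t\}$, and by a criterion of Minasyan and Osin \cite{MO} it is
enough that $A_X$ meet one of its conjugates trivially. This is shown in
\cite{CMM} under the assumption that intersections of parabolic subgroups are
parabolic. A recent preprint of OpenAI \cite{OpenAI} proves that assumption, by
means of a categorical action on complexes of projective modules, and deduces
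Theorem~\ref{main}.

We take the splitting and the criterion from \cite{CMM}. Our observation is that
the remaining question can be decided in the Coxeter group, so that no general
intersection theorem is needed. There are two steps.
\begin{enumerate}
\item If $W_X\cap\bar gW_X\bar g^{-1}=\{1\}$, then $A_X\cap gA_Xg^{-1}=\{1\}$
(Proposition~\ref{lift}).
\item Some $w\in W_\Gamma$ satisfies $W_X\cap wW_Xw^{-1}=\{1\}$
(Lemma~\ref{game}).
\end{enumerate}
Step (1) uses a permutation action of $A_\Gamma$ which repackages the retraction
onto $A_X$ of Godelle--Paris \cite{GP}, Charney--Paris \cite{CP} and
Blufstein--Paris \cite{BP}. When $g$ is given by a reduced word, (1) also follows
from \cite[Proposition 3.3]{Godelle}. We do not claim this step as new, but we
prove it from scratch, with no case analysis of the braid relations. Step (2) is
a short play of the numbers game of Mozes \cite{Mozes}
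(see \cite[Section 4.3]{BB}). The idea of treating the generators one at a time,
along shortest paths of the Coxeter graph that lead to an infinite label, is
already present in \cite{KO}.

The paper is arranged as follows. Section~\ref{prelim} states the results that we
quote. Section~\ref{action_sec} carries out step (1). Section~\ref{proof_sec}
carries out step (2) and completes the proofs of Theorem~\ref{main} and
Corollary~\ref{center}. The last two sections are not needed for these proofs:
Section~\ref{cube_sec} recovers the supplement of \cite{KO} on reduced
clique-cube complexes, and Section~\ref{example_sec} gives an example.

\section{Preliminaries}\label{prelim}

\subsection{Acylindrical hyperbolicity and amalgamated products}
An isometric action of a group $G$ is \textit{acylindrical} if for each
$\varepsilon>0$ there are $L,N>0$ such that, for any two points at distance at
least $L$, at most $N$ elements move both of them by at most $\varepsilon$.
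The group $G$ is \textit{acylindrically hyperbolic} if it has an acylindrical
action on a hyperbolic space with infinite limit set. Such a group has finite
center and is not a direct product of two infinite groups
\cite[Section 7]{Osin}.

\begin{theorem}[{\cite[Corollary 2.2]{MO}}]\label{MO}
Let $G=G_1\ast_H G_2$ with $G_1\ne H\ne G_2$. If $H\cap gHg^{-1}$ is finite for
some $g\in G$, then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

\subsection{Properties of Coxeter groups}
A word in $V$ is \textit{reduced} if no shorter word represents the same element
of $W_\Gamma$. For instance, both sides of each relation in
\eqref{presentation} are reduced. We use the following classical facts, in which
$X$ is any subset of $V$.

\begin{enumerate}
\item[(C1)] (Deletion property, \cite[Proposition 1.4.7]{BB}.)
From a non-reduced word one can delete two letters without changing the element
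of $W_\Gamma$ that it represents.

\item[(C2)] (Matsumoto--Tits, \cite[Theorem 3.3.1]{BB}.)
Two reduced words for the same element of $W_\Gamma$ represent the same element
of $A_\Gamma$.

\item[(C3)] (Deodhar's lemma, see \cite[Section 2.4 and Corollary 2.5.2]{BB}.)
Each coset $wW_X$ has a unique shortest element. Let $R$ be the set of these
elements. For $r\in R$ and $v\in V$, exactly one of the following holds:
$vr\in R$, or $vr=rx$ for a unique $x\in X$.

\item[(C4)] (Tits, \cite[Chapter V, \S4]{Bourbaki}.)
The formulas
\[
(vq)_v=-q_v,\qquad (vq)_u=q_u+2\cos(\pi/\mu(u,v))\,q_v\quad(u\ne v)
\]
define a linear action of $W_\Gamma$ on $\mathbb R^V$, where $\pi/\infty=0$.
If $q_x>0$ for all $x\in X$, then no nontrivial element of $W_X$ fixes $q$.
\end{enumerate}
The last assertion says that $q|_X$, which lies in the open fundamental chamber
of the Coxeter system $(W_X,X)$, has trivial stabilizer in $W_X$.

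\section{Lifting trivial intersections from Coxeter groups}\label{action_sec}

In this section, $\Gamma$ and $X\subset V$ are arbitrary, and $R$ is as in (C3).
For $v\in V$ and $(r,a)\in R\times A_X$, we set
\begin{equation}\label{action}
v\cdot(r,a)=
\begin{cases}
(vr,a)&\text{if } vr\in R,\\
(r,xa)&\text{if } vr=rx \text{ with } x\in X.
\end{cases}
\end{equation}

\begin{lemma}\label{action_lem}
Formula \eqref{action} defines an action of $A_\Gamma$ on $R\times A_X$.
\end{lemma}

\begin{proof}
Each $v$ acts bijectively: it exchanges $\{r\}\times A_X$ and
$\{vr\}\times A_X$ in the first case, and translates $\{r\}\times A_X$ in the
second. To verify the relations \eqref{presentation}, it suffices to show that
all reduced words for an element $w\in W_\Gamma$ act in the same way.

Apply such a word to $(r,a)$, one letter at a time. The result is
$(r',x_k\cdots x_1a)$, where $x_1,\ldots,x_k\in X$ are produced by the steps of
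the second kind. In $W_\Gamma$ we have
\begin{equation}\label{shadow}
wr=r'x_k\cdots x_1.
\end{equation}
Hence $r'$ and the element $x_k\cdots x_1$ of $W_X$ depend only on $w$ and $r$.

The word $x_k\cdots x_1$ is reduced. Otherwise, by (C1), two letters $x_i,x_j$
can be deleted from it without changing its value in $W_\Gamma$. Delete from the
word for $w$ the two letters that produced them. Those two steps did not move the
first coordinate, so the remaining steps are of the same kinds and produce the
same letters as before. By \eqref{shadow}, the shortened word still represents
$w$, which is a contradiction.

By (C2), the element $x_k\cdots x_1$ of $A_X$ therefore also depends only on $w$
and $r$.
\end{proof}

\begin{proposition}\label{lift}
Let $g\in A_\Gamma$. If $W_X\cap\bar gW_X\bar g^{-1}=\{1\}$, then
$A_X\cap gA_Xg^{-1}=\{1\}$.
\end{proposition}

\begin{proof}
For $b\in A_X$ we have $b\cdot(1,1)=(1,b)$. Thus no nontrivial element of
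$gA_Xg^{-1}$ fixes the point $\omega=g\cdot(1,1)$.

Set $R_0=\{r\in R\mid W_X\cap rW_Xr^{-1}=\{1\}\}$. The first coordinate of
$\omega$ represents the coset $\bar gW_X$, so it belongs to $R_0$. For $r\in R_0$
and $v\in X$, the second case of \eqref{action} cannot occur, since it would give
$v\in W_X\cap rW_Xr^{-1}$. Hence $vr\in R$, and conjugating by $v$ shows that
$vr\in R_0$. It follows that every $h\in A_X$ acts on $R_0\times A_X$ by
$(r,a)\mapsto(\bar hr,a)$.

Now let $h\in A_X\cap gA_Xg^{-1}$. By hypothesis $\bar h=1$, so $h$ fixes
$\omega$, and therefore $h=1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof_sec}

Throughout this section, $A_\Gamma$ is irreducible and $\Gamma$ is not a clique.
We fix $s,t\in V$ with $\mu(s,t)=\infty$ and put $X=V\setminus\{s,t\}$.

\subsection{A trivial intersection in the Coxeter group}

\begin{lemma}\label{game}
There exists $w\in W_\Gamma$ with $W_X\cap wW_Xw^{-1}=\{1\}$.
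\end{lemma}

\begin{proof}
Define $p\in\mathbb R^V$ by $p_s=p_t=1$ and $p_x=0$ for $x\in X$. Then $W_X$ fixes
$p$, so $wW_Xw^{-1}$ fixes $wp$. By (C4), it is enough to find $w$ such that
$(wp)_x>0$ for all $x\in X$.

When $q_v>0$, we refer to replacing $q$ by $vq$ as \textit{firing} $v$. Firing $v$
changes the sign of $q_v$, decreases no other coordinate, and adds at least $q_v$
to the coordinate of each neighbor of $v$ in the Coxeter graph. It never
decreases $q_s+q_t$, because $\mu(s,t)=\infty$ makes this sum invariant under $s$
and $t$.

Call $q$ \textit{admissible} if $q_s+q_t>0$ and $q_x\ge0$ for all $x\in X$. The
vector $p$ is admissible. So it suffices to show that, if $q$ is admissible and
$Z=\{x\in X\mid q_x=0\}$ is nonempty, then some firings lead to an admissible
vector with smaller $Z$.

Take a shortest path $v_0,v_1,\ldots,v_k$ from $Z$ to $\{s,t\}$ in the Coxeter
graph. By symmetry, assume $v_k=s$. The vertices $v_1,\ldots,v_{k-1}$ lie in
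$X\setminus Z$, so their coordinates are positive. If $q_s\le0$, then $q_t>0$, and
we first fire $t$, which changes $q_s$ to $q_s+2q_t>0$. Now the coordinates of
$v_1,\ldots,v_k$ are all positive, and we fire these vertices in this order.

Let $f_i>0$ be the coordinate of $v_i$ just before it is fired. For $1\le i<k$,
firing $v_i$ adds at least $f_i$ to the positive coordinate of $v_{i+1}$, so
$f_{i+1}>f_i$. Hence the final coordinate of $v_i$ is at least $-f_i+f_{i+1}>0$.
The final coordinate of $v_0$ is at least $f_1>0$. No other coordinate in $X$ has
decreased, and neither has $q_s+q_t$. Thus the new vector is admissible, and $Z$
has become smaller.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{center}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\in A_\Gamma$ be any lift of the element $w$ of Lemma~\ref{game}.
Proposition~\ref{lift} gives
\begin{equation}\label{malnormal}
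A_X\cap gA_Xg^{-1}=\{1\}.
\end{equation}
No relation in \eqref{presentation} involves both $s$ and $t$. Hence the natural
homomorphism
\begin{equation}\label{splitting}
A_{V\setminus\{s\}}\ast_{A_X}A_{V\setminus\{t\}}\longrightarrow A_\Gamma
\end{equation}
has an inverse defined on the generators. The subgroup $A_X$ is proper in both
factors, since $s,t\notin W_X$.

Finally, $A_\Gamma$ is not virtually cyclic. If $X=\emptyset$, it is free of rank
two. Otherwise $A_X$ is infinite, as it surjects onto $\mathbb Z$, and
\eqref{malnormal} exhibits two infinite subgroups with trivial intersection. By
Theorem~\ref{MO}, $A_\Gamma$ is acylindrically hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{center}]
The fixed set of a finite normal subgroup $N$ in the Bass--Serre tree of
\eqref{splitting} is a nonempty $A_\Gamma$-invariant subtree. Since $A_\Gamma$
fixes no vertex and is transitive on edges, this subtree is the whole tree. Thus
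$N\subset A_X\cap gA_Xg^{-1}=\{1\}$. By acylindrical hyperbolicity, the center is
finite, and so is one factor of any decomposition into two direct factors. These
finite normal subgroups are then trivial.
\end{proof}

\section{Reduced clique-cube complexes}\label{cube_sec}

Kato and Oguni also state their result in a form that describes an action on a
cube complex \cite[Theorem 4.1]{KO}. Here we deduce that form from
Proposition~\ref{lift} and Lemma~\ref{game}.

The \textit{clique-cube complex} $C_\Gamma$ has as vertices the cosets $hA_U$,
where $U\subset V$ is empty or spans a clique of $\Gamma$, and as cubes the
intervals $[hA_U,hA_{U'}]$ with $U\subset U'$. It is CAT(0)
\cite[Theorem 2.2]{CMW}. The \textit{type} of an edge
$[hA_U,hA_{U\sqcup\{v\}}]$ is $v$. Let $V_0$ be the set of vertices adjacent in
$\Gamma$ to all other vertices. The \textit{reduced clique-cube complex} $C$ of
\cite{KO} is the subcomplex spanned by the cosets $hA_U$ with $U\supset V_0$.
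It is connected, because $hA_{V_0}$ and $hvA_{V_0}$ both lie in the cube
$[hA_{V_0},hA_{V_0\cup\{v\}}]$ or its translate by $hvh^{-1}$, and these share the
vertex $hA_{V_0\cup\{v\}}$. It is locally convex, because it contains every cube
that has a vertex in $C$ and no edge of type in $V_0$. Thus $C$ is convex in
$C_\Gamma$, hence CAT(0), as observed in \cite{KO}.

For an isometric action, an element $\gamma$ is \textit{WPD} if, for each point
$z$ and each $\varepsilon>0$, there is $M\ge1$ such that only finitely many
elements move both $z$ and $\gamma^Mz$ by at most $\varepsilon$. It is
\textit{contracting} if some orbit map $n\mapsto\gamma^nz$ is a quasi-isometric
embedding, and the balls disjoint from this orbit have nearest-point projections
to it of uniformly bounded diameter. We regard half-spaces as sets of vertices,
and write $D^c$ for the complement of $D$.

\begin{theorem}[{\cite[Theorem 3.3]{Genevois}}]\label{criterion}
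Let a group act on a CAT(0) cube complex, and let $D\supsetneq D'$ be half-spaces
bounded by hyperplanes $J,J'$. Suppose that no hyperplane crosses both $J$ and
$J'$, and that their stabilizers have finite intersection. Then every element
$\gamma$ with $\gamma D\subsetneq D'$ is WPD and contracting.
\end{theorem}

\begin{theorem}\label{equivalence}
When $\Gamma$ is not a clique, the following conditions are equivalent:
\begin{enumerate}
\item $A_\Gamma$ is irreducible;
\item some element of $A_\Gamma$ is WPD and contracting on $C$;
\item $A_\Gamma$ is acylindrically hyperbolic;
\item $A_\Gamma$ is not a direct product of two infinite groups.
\end{enumerate}
\end{theorem}

\begin{proof}
A reducible Artin group is a direct product of two infinite groups. Together with
Theorem~\ref{main}, this gives $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$.
It also shows that $A_\Gamma$ is never virtually cyclic, so $(2)\Rightarrow(3)$
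holds by \cite{BBF}. We prove $(1)\Rightarrow(2)$, with $s,t,X$ as in
Section~\ref{proof_sec}.

(i) \textit{Choice of $g$.}
Enlarge the Coxeter graph by attaching to each $x\in X$ a new vertex $\hat x$ of
degree one, with label $3$. Put $Y=X\cup\{\hat x\mid x\in X\}$, and apply
Lemma~\ref{game} to the enlarged graph. Its proof fires only $s$, $t$ and interior
vertices of paths, so no $\hat x$ is fired. We obtain $w\in W_\Gamma$ with
$W_Y\cap wW_Yw^{-1}=\{1\}$ in the enlarged group. Then $w\notin W_X$ unless
$X=\emptyset$, in which case we take $w=s$. Moreover,
\begin{equation}\label{far}
w\notin W_XW_{V\setminus\{x\}}W_X\qquad(x\in X).
\end{equation}
Indeed, if $w=yuy'$ were such a product, then $u$ would commute with $\hat x$, and
$y\hat xy^{-1}=w(y'^{-1}\hat xy')w^{-1}$ would lie in $W_Y\cap wW_Yw^{-1}$.
Let $g$ be a lift of $w$. By Proposition~\ref{lift}, it satisfies
\eqref{malnormal}.

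(ii) \textit{The two hyperplanes.}
Let $\lk(v)$ be the set of neighbors of $v$ in $\Gamma$. To an edge
$[hA_U,hA_{U\sqcup\{v\}}]$ we assign the coset $hA_{\lk(v)}$, which is well
defined since $U\subset\lk(v)$. Opposite edges of a square have the same type and
coset, so each hyperplane has a type and a coset. If two hyperplanes cross, then
their types are adjacent in $\Gamma$ and their cosets meet.

Let $J$ be dual to $[A_{V_0},A_{V_0\cup\{s\}}]$, and put $J'=gJ$. Their cosets are
$A_{\lk(s)}\subset A_X$ and $gA_{\lk(s)}\subset gA_X$. So $J$ and $J'$ are
distinct, and they do not cross since they have the same type. Their stabilizers
intersect trivially by \eqref{malnormal}. A hyperplane crossing both would have a
type $x\in X$ and a coset meeting both $A_X$ and $gA_X$. This would give
$g\in A_XA_{\lk(x)}A_X$, contrary to \eqref{far}.

(iii) \textit{The element $\gamma$.}
We use the flipping argument of Caprace and Sageev \cite{CS}. Recall that if two
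distinct non-crossing hyperplanes are dual to edges at a common vertex, then their
half-spaces not containing that vertex are disjoint. Let $K$ be dual to
$[A_{V_0},A_{V_0\cup\{t\}}]$, let $J^-,K^-$ be the half-spaces of $J,K$ containing
$A_{V_0}$, and let $J^+,K^+$ be their complements. Applying this fact to the pairs
$(J,sJ)$, $(K,tK)$ and $(J,K)$, we get
\[
sJ^-\subsetneq J^+,\qquad tJ^+\subset tK^-\subsetneq K^+\subset J^-.
\]
So each half-space of $J$, and hence of $J'$, is sent properly into its complement
by some element of $A_\Gamma$. Take half-spaces $D\supsetneq D'$ of $J,J'$, and
elements $a,b$ with $bD\subsetneq D^c$ and $a(D')^c\subsetneq D'$. Then
$abD\subsetneq aD^c\subset a(D')^c\subsetneq D'$, and Theorem~\ref{criterion}
applies to $\gamma=ab$.
\end{proof}

\section{Example}\label{example_sec}

We run the proof of Lemma~\ref{game} on a graph modeled on the example in
\cite[Section 5]{KO}. Let $V=\{t,s,x,y,u,v\}$, with
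\[
\mu(s,t)=\mu(u,v)=\infty,\qquad \mu(s,x)=\mu(x,y)=\mu(x,u)=3,
\]
and all other labels equal to $2$. Starting from $p=(1,1,0,0,0,0)$, three rounds
suffice:
\[
\begin{array}{l|l|l}
\text{path}&\text{vertices fired}&(q_t,q_s,q_x,q_y,q_u,q_v)\\ \hline
x,s&s&(3,-1,1,0,0,0)\\
y,x,s&t,x,s&(9,-6,5,1,1,0)\\
v,u,x,s&t,u,x,s&(27,-18,12,7,5,2)
\end{array}
\]
The last four coordinates are now positive. Hence $g=(sxut)(sxt)s$ satisfies
$A_X\cap gA_Xg^{-1}=\{1\}$ for $X=\{x,y,u,v\}$.

\end{document}
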